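\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pco}{p_{\mathrm c}^{\mathrm o}}
\newcommand{\tP}{\mathsf P}
\newcommand{\tW}{\mathsf W}
\newcommand{\tD}{\mathsf D}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharpness of the phase transition in Catalan percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Catalan percolation is a growth process on the complete graph on $\bbZ$. Edges of length one are occupied from the start. Each longer edge is open with probability $p$, in which case it becomes occupied as soon as it spans two consecutive occupied edges. Archer, Hartarsky, Kolesnik, Olesker-Taylor, Schapira and Valesin showed that the critical value $\pc$ exceeds $0.254$, and Kolesnik, Zakharov and Zhukovskii bounded it above by about $0.4916$.

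We prove that the phase transition is sharp, as the former authors predicted: the probability that a long open edge is occupied tends exponentially fast to $0$ for all $p<\pc$, and to $1$ for all $p>\pc$. We also improve both bounds, to $0.315\le\pc\le 7/15$. The proof of sharpness views the model as a triangulation problem and exploits the rotational symmetry of the polygon.
\end{abstract}

\section{Introduction}

\subsection{Catalan percolation}

Gravner and Kolesnik \cite{GK} introduced Catalan percolation in their study of transitive closure in a polluted environment. The model asks whether a long product can be bracketed when only a random set of brackets is allowed. Equivalently \cite{KZZ}, it asks whether a large convex polygon can be triangulated with a random set of diagonals.

The definition is as follows. Under $\bfP_p$, the edges $\{i,j\}\subset\bbZ$ with $j\ge i+2$ are independently \emph{open} with probability $p$, and otherwise \emph{closed}. Every edge $\{i,i+1\}$ is \emph{occupied}. A longer edge $\{i,j\}$ is occupied if it is open and there is some $i<k<j$ for which $\{i,k\}$ and $\{k,j\}$ are occupied. For $n\ge2$, put
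\[
\varphi_n(p)=\bfP_p(\{0,n\}\text{ is occupied}\mid\{0,n\}\text{ is open}),
\qquad
\pc=\inf\Big\{p:\liminf_{n\to\infty}\varphi_n(p)>0\Big\}.
\]

The arguments of \cite{GK} give $1/4\le\pc\le\pco$, where $\pco\approx0.7055$ is the threshold of oriented site percolation on $\bbZ^2$. The main theorem of Archer, Hartarsky, Kolesnik, Olesker-Taylor, Schapira and Valesin \cite{AHKOSV} is that both inequalities are strict, and their simulations place $\pc$ near $0.4$. Kolesnik, Zakharov and Zhukovskii \cite{KZZ} then used ear clipping algorithms to prove that $\pc\le p_*\approx0.4916$.

We narrow this range from both sides, and determine the behaviour of $\varphi_n(p)$ at every non-critical $p$.

\begin{theorem}\label{th:simple}
We have $0.315\le\pc\le7/15$. Moreover, for every $p\in(0,1)\setminus\{\pc\}$ there is $c>0$ such that, for all large $n$,
\[
\big|\varphi_n(p)-\mathbf 1_{p>\pc}\big|\le e^{-cn}.
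\]
\end{theorem}

The second assertion concerns two further thresholds defined in \cite{AHKOSV}:
\begin{align*}
\pc^-&=\sup\Big\{p:\limsup_{n\to\infty}\tfrac1n\log\varphi_n(p)<0\Big\},\\
\pc^+&=\inf\Big\{p:\limsup_{n\to\infty}\tfrac1n\log(1-\varphi_n(p))<0\Big\}.
\end{align*}
They satisfy $\pc^-\le\pc\le\pc^+$. In its detailed form, the theorem of \cite{AHKOSV} states that $\pc^->0.254$, $\pc^+\le\pco$ and $\pc<\pco$. That paper predicts, but leaves open, both the equality of the three thresholds and the convergence of $\varphi_n$ to a step function.

\subsection{Sharpness in percolation}

For Bernoulli percolation, exponential decay throughout the subcritical phase is due to Menshikov \cite{Men} and to Aizenman and Barsky \cite{AB}. Duminil-Copin, Raoufi and Tassion \cite{DRT} extended it to dependent models by means of decision trees. These arguments concern connections made by paths. A long occupied edge is instead produced by a binary tree which touches every vertex underneath it, so they do not apply directly. We will nevertheless obtain a differential inequality which can be iterated in the manner of \cite{Men}.

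A second approach starts from the principle that symmetric monotone events have sharp thresholds, see Talagrand \cite{Tal} and Friedgut and Kalai \cite{FK}. One then needs a finite-size criterion for each phase, as in the work of Bollob\'as and Riordan \cite{BR} on Voronoi percolation. In our setting, this principle gains a factor $n^{c\eps}$ when $p$ moves by $\eps$. The obvious criteria, on the other hand, must overcome union bounds of polynomial size. Most of our work consists in showing that an arbitrarily small power of $n$ is enough, in both phases.

\subsection{Main results}

Since $\pc^-\le\pc\le\pc^+$ and $\varphi_n$ is monotone, Theorem \ref{th:simple} follows from the next result.

\begin{theorem}\label{th:main}
The thresholds of Catalan percolation satisfy
\begin{align}
\pc^-&\ge0.315,\label{T_low}\\
\pc^-&\le7/15,\label{T_up}\\
\pc^-&=\pc^+.\label{T_sharp}
\end{align}
\end{theorem}

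We prove \eqref{T_low} in Section \ref{sec:lower}. Like \cite{AHKOSV}, we use generating functions. The numerics in \cite{AHKOSV} indicate that the scheme proposed there cannot pass $0.29$. We go further by borrowing two ideas from random satisfiability: counting only locally extremal solutions \cite{DB,KKKS}, and discarding atypical instances \cite{DBM}.

We prove \eqref{T_up} in Section \ref{sec:upper}. The argument refines the greedy ear clipping of \cite{KZZ}, by remembering some clipped vertices and reinstating them when this helps.

The main part of the paper is the proof of \eqref{T_sharp}, which is outlined in Section \ref{sec:outline} and carried out in Section \ref{sec:sharp}. The three proofs are independent of each other, and none requires a computer.

\subsection{The expected out-degree and long edges}

In \cite{AHKOSV} it is suggested that $\pc$ might be located through the expected out-degree $1+\sum_{n\ge2}p\varphi_n(p)$ of a vertex. By Theorem \ref{th:simple}, this is finite for $p<\pc$ and infinite for $p>\pc$. A union bound also gives the following, for some $C=C(p)$ and with probability tending to one. If $p<\pc$, no edge in $[0,n]$ longer than $C\log n$ is occupied. If $p>\pc$, every open edge in $[0,n]$ longer than $C\log n$ is occupied (compare \cite[Theorem 1.3 and Conjecture 6.1]{GK}). The value of $\pc$ and the behaviour at $\pc$ remain open.

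\section{Outline of the proof that $\pc^-=\pc^+$}\label{sec:outline}

Let $f_n=\varphi_{n-1}$ be the probability that an $n$-gon can be triangulated with open diagonals. For a given $p$, either $f_n(p)$ decays at least like some power of $n$, or $f_n(p)=n^{-o(1)}$ along a subsequence. We show that $p\le\pc^-$ in the first case (Step 2), and that $p\ge\pc^+$ in the second (Steps 3--5).

\medskip
\noindent{\bf Step 1} (Influences). By rotational symmetry, each diagonal is pivotal with probability at most $2f_n'/n$. If adding a vertex to a polygon destroys all its triangulations, then the diagonal which cuts off that vertex is pivotal. This lets us take a union over all positions of one endpoint of an arc, at the cost of only a constant factor and a small change in $p$.

\medskip
\noindent{\bf Step 2} (A differential inequality). We close the short diagonals around a fixed vertex. Unless one of them is pivotal, some triangulation survives, and it must have a long diagonal at that vertex. Assuming $f_n=O(n^{-\kappa})$, Step 1 and the BK inequality then give, roughly, $f_n'\ge cn^\kappa f_n$. Integrating several times yields $f_n=O(n^{-3})$, which implies exponential decay.

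\medskip
\noindent{\bf Step 3} (From one size to many). Suppose instead that $f_n=n^{-o(1)}$ along a subsequence. After increasing $p$ slightly, Talagrand's inequality gives long ranges of sizes on which $1-f_n\le n^{-b}$, for some small $b>0$.

\medskip
\noindent{\bf Step 4} (Squaring the failure probability). A single arc which cannot be triangulated is harmless: we can cut it at a suitable point, so that the two neighbouring arcs absorb the pieces. Failure thus essentially requires two disjoint failures at a smaller scale. This makes $b$ as large as we like.

\medskip
\noindent{\bf Step 5} (Clipping blocks). Once $b=3$, we clip whole blocks of vertices at a time. The number of vertices left behind has a negative drift, which gives an exponential bound on $1-f_n$.

\section{Lower bound, $\pc^-\ge0.315$}\label{sec:lower}

In this section $p=0.315$, $q=1-p$ and $r=0.17$. Let $\bfQ$ be the product measure under which edges of length two are open with probability $r$, and longer edges with probability $p$. We first prove exponential decay under $\bfQ$, and then transfer it to $\bfP_p$.

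\subsection{Leftmost trees}

Suppose that $\{0,n\}$ is occupied. Starting from this edge, split each occupied edge $\{i,j\}$ of length at least two at the \emph{smallest} $k$ for which $\{i,k\}$ and $\{k,j\}$ are occupied. This produces a binary tree with $n$ leaves, whose internal nodes are open edges.

Suppose that $\{i,j\}$ is split at $k$, and that its left child $\{i,k\}$ is split at $l$. Then $\{l,j\}$ is closed. Otherwise it would be occupied, by way of $k$, and $\{i,j\}$ could have been split at $l<k$. We say that $\{l,j\}$ is \emph{forbidden} by the tree. It crosses $\{i,k\}$ and no other edge in the tree, so the forbidden edges are distinct and do not belong to the tree.

Define the weight of a binary tree with root $\{0,n\}$ as the $\bfQ$-probability that its internal nodes are open and its forbidden edges are closed. Let $a_n$ be the total weight of the trees in which the right child of the root is a leaf, and $b_n$ that of the others. Then
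\[
\bfQ(\{0,n\}\text{ is occupied})\le a_n+b_n.
\]
The forbidden edge $\{l,j\}$ above has length two exactly when $\{l,k\}$ and $\{k,j\}$ are leaves. Decomposing at the root, the formal series $A=\sum_{n\ge2}a_nx^n$ and $B=\sum_{n\ge2}b_nx^n$ therefore satisfy
\begin{equation}\label{eq:AB}
A=rx^2+px\big((1-r)A+qB\big),\qquad B=p\big(x+q(A+B)\big)(A+B).
\end{equation}

Take $x=1.066$. At $(A,B)=(0.447,0.553)$, the right-hand sides in \eqref{eq:AB} equal $0.4449\ldots$ and $0.5515\ldots$. The partial sums of $A$ and $B$ up to order $N+1$ are at most the right-hand sides evaluated at the partial sums up to order $N$. By induction, they never exceed $0.447$ and $0.553$ respectively. Hence
\begin{equation}\label{eq:Q}
\bfQ(\{0,n\}\text{ is occupied})\le1.066^{-n}.
\end{equation}

\subsection{Change of measure}

\begin{proof}[Proof of \eqref{T_low}]
Let $X$ be the number of open edges among the $n-1$ edges of length two in $[0,n]$. On configurations in $[0,n]$, the density of $\bfP_p$ with respect to $\bfQ$ is $(63/34)^X(137/166)^{n-1-X}$, which increases with $X$. We have
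\[
0.316\log\frac{63}{34}+0.684\log\frac{137}{166}<0.0636,\qquad\log1.066>0.0639.
\]
So \eqref{eq:Q} gives
\[
\bfP_p(\{0,n\}\text{ is occupied})\le\bfP_p\big(X>0.316(n-1)\big)+e^{-0.0003n}.
\]
The first term also decays exponentially, as $X$ is binomial with parameter $0.315$.
\end{proof}

\section{Upper bound, $\pc^-\le7/15$}\label{sec:upper}

In this section $p=7/15$ and $q=8/15$. We show that, almost surely, infinitely many edges $\{0,t\}$ with $t>0$ are occupied.

\subsection{Ear clipping with memory}

The state of our algorithm consists of a \emph{stack} $0=s_0<s_1<\dots<s_h$ and a \emph{current vertex} $t=s_{h+1}>s_h$, such that $\{s_{i-1},s_i\}$ is occupied for $1\le i\le h+1$. A \emph{witness} of $s_i$ is a recorded vertex $w\in(s_{i-1},s_i)$ for which $\{s_{i-1},w\}$ and $\{w,s_i\}$ are occupied. The current vertex may or may not have a witness. Each $s_i$ with $1\le i\le h$ has one of three types.
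\begin{itemize}
\item Type $\tP$ (plain): nothing is recorded.
\item Type $\tW$: $s_i$ has a witness.
\item Type $\tD$ (double): $s_{i-1}$ has type $\tW$, with witness $w$, and $\{w,s_i\}$ is occupied.
\end{itemize}

We start from the stack $(0,1)$, with $1$ of type $\tP$, and $t=2$ without a witness. While $h\ge1$, a step consists of the first of the following moves that applies.
\begin{itemize}
\item[(a)] If $\{s_{h-1},t\}$ is open, remove $s_h$ from the stack and make it the witness of $t$.
\item[(b)] If $s_h$ has type $\tD$ and $\{w,t\}$ is open, where $w$ is the witness of $s_{h-1}$, remove $s_h$ from the stack and make it the witness of $t$. Also replace $s_{h-1}$ by $w$, which gets type $\tP$.
\item[(c)] Otherwise, add $t$ to the stack. It gets type $\tD$ if $s_h$ has type $\tW$ and $\{w,t\}$ is open, where $w$ is the witness of $s_h$. Failing that, it gets type $\tW$ if it has a witness, and type $\tP$ if not. The new current vertex is $t+1$, without a witness.
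\end{itemize}

Every edge found to be open in these moves is occupied, by way of $s_h$. It follows that all the stated properties are preserved. Moreover, by induction, at the start of a step every previously examined edge $\{i,j\}$, $i<j$, has either $j<t$, or $j=t$ and $i\ge s_h$. The step itself examines one or two distinct edges $\{i,t\}$ with $i<s_h$. Given the past, these are therefore independently open with probability $p$.

\subsection{Proof}

\begin{proof}[Proof of \eqref{T_up}]
We give each type two weights:
\[
(\alpha_\tP,\alpha_\tW,\alpha_\tD)=(840,671,351),\qquad
(\beta_\tP,\beta_\tW,\beta_\tD)=(960,735,415).
\]
Let $\Phi$ be the sum of the $\alpha$-weights of $s_1,\dots,s_h$, except that $s_h$ contributes its $\beta$-weight when $t$ has no witness. We claim that $\Phi$, stopped when $h=0$, is a supermartingale.

Consider one step. Put $\beta_*=\beta_\tW$ if $t$ has a witness at the start of the step, and $\beta_*=\beta_\tP$ otherwise. The conditional expectation of the new value of $\Phi$, minus the old contribution of $s_1,\dots,s_{h-1}$, is as follows.
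\begin{center}
\begin{tabular}{clll}
\toprule
Type of $s_h$ & Expression & $t$ has a witness & $t$ has none\\
\midrule
$\tP$ & $q(\alpha_\tP+\beta_*)$ & $840$ & $960$\\
$\tW$ & $q(\alpha_\tW+p\beta_\tD+q\beta_*)$ & $670.22\ldots$ & $734.22\ldots$\\
$\tD$ & $q^2(\alpha_\tD+\beta_*)+qp(\alpha_\tP-\alpha_\tW)$ & $350.96\ldots$ & $414.96\ldots$\\
\bottomrule
\end{tabular}
\end{center}
Each entry is at most the old contribution of $s_h$, which proves the claim.

Being non-negative, the stopped process converges almost surely. While $h\ge1$, move (a) has conditional probability $p$ and lowers $\Phi$ by at least $351$. So the algorithm almost surely reaches $h=0$, at which point $\{0,t\}$ is occupied. We then restart it from the stack $(0,t)$, with $t$ of type $\tP$ and current vertex $t+1$.

Repeating this, we find infinitely many occupied edges $\{0,t\}$. Hence $\sum_n\varphi_n(p)=\infty$, and so $\pc^-\le p$.
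\end{proof}

\section{Sharpness, $\pc^-=\pc^+$}\label{sec:sharp}

\subsection{Triangulations}

Following \cite{KZZ}, we regard a finite set $V\subset\bbZ$ with $|V|\ge3$ as a convex polygon. Its \emph{sides} are the pairs of consecutive elements, together with $\{\min V,\max V\}$. All other pairs are \emph{diagonals}. We call $V$ \emph{fillable} if it has a triangulation all of whose diagonals are open. This event does not depend on the sides. Its probability depends only on $n=|V|$, and is denoted by $f_n(p)$. We write $\bar f_n=1-f_n$. When it is more convenient to count triangles than vertices, we write $u_N=f_{N+2}$.

Intervals of vertices are always sets of integers. By induction on the length, an edge $\{i,j\}$ with $j\ge i+2$ is occupied if and only if it is open and $[i,j]$ is fillable. In particular, $\varphi_n=f_{n+1}$. We sometimes label the $n$-gon by $\bbZ_n=\bbZ/n\bbZ$. In that case $[x,y]$ denotes the \emph{arc} $x,x+1,\dots,y$, which is itself a polygon.

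By \emph{sprinkling} with probability $\eps$, we mean marking each edge independently with probability $\eps$, and opening the marked edges. Applied to $\bfP_p$, this gives a law which is stochastically dominated by $\bfP_{p+\eps}$. Throughout, $\eps>0$ is small enough that all parameters lie in $(0,1)$.

\begin{proposition}\label{prop:sub}
Let $p\in(0,1)$. If $f_n(p)=O(n^{-\kappa})$ for some $\kappa>0$, then $p\le\pc^-$.
\end{proposition}

\begin{proposition}\label{prop:super}
Let $p\in(0,1)$. If $\limsup_{n\to\infty}\frac{\log f_n(p)}{\log n}=0$, then $p\ge\pc^+$.
\end{proposition}

These are proved in the remaining subsections. Together they give sharpness at once.

\begin{proof}[Proof of \eqref{T_sharp}]
Every $p\in(0,1)$ satisfies the hypothesis of one of the two propositions. So no $p$ lies strictly between $\pc^-$ and $\pc^+$.
\end{proof}

\subsection{Influences}

We use three standard facts about events depending on finitely many edges. Russo's formula \cite[Section 2.4]{Gri} states that $\frac{d}{dp}\bfP_p(A)=\sum_e\bfP_p(e\text{ is pivotal for }A)$ when $A$ is increasing. The BK inequality \cite{BK} states that, if $A$ and $B$ are both increasing or both decreasing, then the probability that they are certified by disjoint sets of edges is at most $\bfP_p(A)\bfP_p(B)$. The third fact is the following.

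\begin{theorem}[Talagrand \cite{Tal}]\label{th:tal}
There is a universal constant $c>0$ such that, for all $p\in(0,1)$ and every non-trivial increasing event $A$ depending on finitely many edges,
\[
\frac{d}{dp}\bfP_p(A)\ge c\,\bfP_p(A)\big(1-\bfP_p(A)\big)\log\frac1{\max_e\bfP_p(e\text{ is pivotal for }A)}.
\]
\end{theorem}

Let $n\ge4$. Fillability of the $n$-gon is invariant under rotations, and each diagonal $e$ has at least $n/2$ distinct rotations. By Russo's formula,
\begin{equation}\label{eq:piv}
\bfP_p(e\text{ is pivotal for the $n$-gon to be fillable})\le\frac{2f_n'(p)}n.
\end{equation}

\begin{lemma}[Sharp threshold]\label{lem:threshold}
There is a universal $c_0>0$ such that $f_n(p)\bar f_n(p+\eps)\le n^{-c_0\eps}$ for all $n\ge4$.
\end{lemma}

\begin{proof}
At each parameter, either $f_n'\ge\sqrt n/2$, or \eqref{eq:piv} bounds all pivotal probabilities by $n^{-1/2}$ and we apply Theorem \ref{th:tal}. In both cases $f_n'\ge c_0f_n\bar f_n\log n$. Thus $\log(f_n/\bar f_n)$ increases by at least $c_0\eps\log n$ between $p$ and $p+\eps$, which implies the claim.
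\end{proof}

The next lemma will be used in both phases. Let $E_n$ be the event that $[1,n]$ is fillable.

\begin{lemma}[Moving one endpoint]\label{lem:move}
For all $3\le k\le\ell$,
\begin{align}
\bfP_p\Big(\bigcup_{n=k}^\ell E_n\Big)&\le f_\ell(p)+2\sum_{n=k+1}^\ell\frac{f_n'(p)}n,\label{eq:move1}\\
\bfP_p\Big(\bigcup_{n=k}^\ell E_n^c\Big)&\le\bar f_k(p)+2\sum_{n=k+1}^\ell\frac{f_n'(p)}n.\label{eq:move2}
\end{align}
\end{lemma}

\begin{proof}
On $E_{n-1}\setminus E_n$, opening the diagonal $\{1,n-1\}$ would make $[1,n]$ fillable, so this diagonal is pivotal for $E_n$. By \eqref{eq:piv}, we get $\bfP_p(E_{n-1}\setminus E_n)\le2f_n'(p)/n$. If the first union occurs but $E_\ell$ does not, then $E_{n-1}\setminus E_n$ occurs for some $k<n\le\ell$. The same is true if the second union occurs together with $E_k$.
\end{proof}

After relabelling, the lemma applies to the arcs of a polygon with a given first vertex, and to those with a given last vertex.

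\subsection{A differential inequality}

In this subsection we prove Proposition \ref{prop:sub}. We may assume that $\kappa<1$. Fix $0<p_0<p_1<p$. Constants $C$ may depend on $p_0,p_1,p,\kappa$, and may change from line to line.

\begin{lemma}\label{lem:diff}
Suppose that $f_n(p)=O(n^{-\kappa})$. Then, for all large $n$ and all $\rho\in[p_0,p_1]$,
\begin{equation}\label{eq:diff}
f_n(\rho)\le\frac Cn\sum_{0\le i<n/2}(i+1)^{-\kappa}f_{n-i}'(\rho).
\end{equation}
\end{lemma}

\begin{proof}
For $m\ge3$, let $g_m=\bfP_{p_1}(\bigcup_{n\ge m}E_n)$. The left-hand side of \eqref{eq:move1} is increasing in the parameter. Averaging that inequality over $[p_1,p]$ and letting $\ell\to\infty$, we obtain
\begin{equation}\label{eq:g}
g_m\le\frac2{p-p_1}\sum_{n>m}\frac{f_n(p)}n\le Cm^{-\kappa}.
\end{equation}
We can therefore fix $j_0\ge2$ such that
\begin{equation}\label{eq:j0}
\sum_{j\ge j_0}g_{2^j}\le\frac14.
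\end{equation}

Put $k=2^{j_0}$ and consider the polygon $\bbZ_n$, with $n>4k$. List as $e_1,\dots,e_d$ the diagonal $\{-1,1\}$ and the diagonals $\{0,\pm y\}$ with $2\le y<k$. Let $\cL$ be the event that there is a triangulation by open diagonals which uses none of $e_1,\dots,e_d$.

Given a configuration $\omega$, let $\omega_i$ be obtained from it by closing $e_1,\dots,e_i$. If the polygon is fillable in $\omega$ but $\cL$ fails, then $e_i$ is pivotal in $\omega_{i-1}$ for some $i$. The law of $\omega_{i-1}$ has density at most $(1-p_1)^{-d}$ with respect to $\bfP_\rho$. So, by \eqref{eq:piv},
\begin{equation}\label{eq:L1}
f_n(\rho)\le\bfP_\rho(\cL)+\frac Cnf_n'(\rho).
\end{equation}

Every triangulation contains either $\{-1,1\}$ or a diagonal incident to $0$. Hence, on $\cL$, there is $y\in[k,n-k]$ such that both arcs $[0,y]$ and $[y,0]$ are fillable. By reflection, at the cost of a factor $2$, we may suppose that $y\le n/2$.

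For $j\ge j_0$, put $y_j=\min(2^{j+1},\lfloor n/2\rfloor)$ and define the increasing events
\[
A_j=\bigcup_{2^j\le y\le y_j}\{[0,y]\text{ is fillable}\},\qquad
B_j=\bigcup_{1\le y\le y_j}\{[y,0]\text{ is fillable}\}.
\]
The arcs $[0,y]$ and $[y,0]$ have no diagonal in common. If both are fillable and $2^j\le y\le y_j$, then $A_j$ and $B_j$ are thus certified by disjoint sets of edges. We have $\bfP_\rho(A_j)\le g_{2^j}$. The arcs in $B_j$ share their last vertex, and have between $n-y_j+1$ and $n$ vertices, so \eqref{eq:move1} bounds $\bfP_\rho(B_j)$. By the BK inequality,
\begin{align*}
\bfP_\rho(\cL)&\le2\sum_{j\ge j_0}g_{2^j}\Big(f_n(\rho)+\frac4n\sum_{0\le i<y_j}f_{n-i}'(\rho)\Big)\\
&\le\frac12f_n(\rho)+\frac8n\sum_{0\le i<n/2}f_{n-i}'(\rho)\sum_{j\ge j_0:\,2^{j+1}>i}g_{2^j},
\end{align*}
where we used \eqref{eq:j0}. By \eqref{eq:g}, the inner sum is at most $C(i+1)^{-\kappa}$. Substituting this into \eqref{eq:L1} gives \eqref{eq:diff}.
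\end{proof}

\begin{lemma}[Subcritical criterion]\label{lem:subcrit}
If $f_n(p_0)=o(n^{-2})$, then $f_n(p_0)$ decays exponentially.
\end{lemma}

\begin{proof}
Consider a triangulation with $N\ge4$ triangles. Its dual tree has degrees at most three, so the largest branch at a centroid has between $(N-1)/3$ and $N/2$ nodes. Some diagonal therefore has at least $N/4$ triangles on each side. The polygon has at most $N^2$ diagonals, so, at parameter $p_0$,
\[
u_N\le N^2\max_{N/4\le i\le3N/4}u_iu_{N-i}.
\]
In this range $i(N-i)\ge3N^2/16$. Hence $v_N=30N^2u_N$ satisfies
\[
v_N\le\max_{N/4\le i\le3N/4}v_iv_{N-i}.
\]
Since $v_N\to0$, we can choose $M\ge1$ with $v_N\le e^{-1}$ for $M\le N\le4M$. Then $v_N\le e^{-N/(4M)}$ in this range and, by induction, for all $N\ge M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Integrate \eqref{eq:diff} over an interval $[\rho-\eps,\rho]\subset[p_0,p_1]$. As $\kappa<1$, this gives
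\[
\eps f_n(\rho-\eps)\le\frac Cn\sum_{0\le i<n/2}(i+1)^{-\kappa}f_{n-i}(\rho)\le Cn^{-\kappa}\max_{n/2\le m\le n}f_m(\rho).
\]
So $f_n(\rho)=O(n^{-b})$ implies $f_n(\rho-\eps)=O(n^{-b-\kappa})$. Start from $\rho=p_1$ and $b=0$, and apply this $\lceil3/\kappa\rceil$ times, with $\eps=(p_1-p_0)/\lceil3/\kappa\rceil$. We get $f_n(p_0)=O(n^{-3})$, so $p_0\le\pc^-$ by Lemma \ref{lem:subcrit}. Finally, $p_0<p$ was arbitrary.
\end{proof}

\subsection{From one size to many}

We turn to Proposition \ref{prop:super}. Its hypothesis only concerns a subsequence of sizes, which may be very sparse. We therefore work with the following property, for $p\in(0,1)$ and $b>0$.
\begin{quote}
$\cH(p,b)$: for every $R>1$, there are arbitrarily large integers $m$ such that $\bar f_n(p)\le m^{-b}$ for all $n\in[m,Rm]$.
\end{quote}

\begin{lemma}\label{lem:start}
Under the hypothesis of Proposition \ref{prop:super}, $\cH(p+2\eps,c_0\eps/2)$ holds for every $\eps>0$.
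\end{lemma}

\begin{lemma}\label{lem:square}
If $\cH(p,b)$ holds, then so does $\cH(p+2\eps,3b/2)$, for every $\eps>0$.
\end{lemma}

\begin{lemma}[Supercritical criterion]\label{lem:supercrit}
If $\cH(p,3)$ holds, then $p\ge\pc^+$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Let $p<p'<p''<1$. Lemma \ref{lem:start} gives $\cH(p',b)$ for some $b>0$. Finitely many applications of Lemma \ref{lem:square}, with $\eps$ small enough, give $\cH(p'',3)$. By Lemma \ref{lem:supercrit}, $p''\ge\pc^+$. Now let $p''\downarrow p$.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem:start}]
We first show that, for large $n$,
\begin{equation}\label{eq:stretch}
u_N(p+\eps)\ge\tfrac12f_n(p),\qquad n\le N\le(1+\eps/5)n.
\end{equation}
Sample the polygon $[1,N+2]$ under $\bfP_p$, and sprinkle with probability $\eps$. There are at least $n/2$ even vertices $v\in[2,N+1]$, and $N+2-n\le\eps n/5+2$. So, with probability at least $1/2$, the diagonal $\{v-1,v+1\}$ is marked for at least $N+2-n$ of them. In that case, cut off the first $N+2-n$ such vertices along these diagonals. The remaining $n$-gon is determined by the marks, and so it is fillable in the original configuration with conditional probability $f_n(p)$. This proves \eqref{eq:stretch}.

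Next, splitting a polygon along a fixed diagonal shows that $u_{i+j}(\rho)\ge\rho\,u_i(\rho)u_j(\rho)$. Let $K=\lceil10/\eps\rceil$. For $n$ large, every integer $N\ge Kn$ is a sum of $\lfloor N/n\rfloor$ integers in $[n,(1+\eps/5)n]$. Hence
\[
u_N(p+\eps)\ge\big(pf_n(p)/2\big)^{N/n},\qquad N\ge Kn.
\]

Fix $R>1$. Let $n\to\infty$ along a sequence on which $f_n(p)=n^{-o(1)}$, and put $m=Kn+2$. Then $f_\ell(p+\eps)\ge m^{-o(1)}$, uniformly in $\ell\in[m,Rm]$. By Lemma \ref{lem:threshold}, we have $\bar f_\ell(p+2\eps)\le m^{-c_0\eps+o(1)}$, uniformly in the same range.
\end{proof}

\subsection{Squaring the failure probability}

\begin{proof}[Proof of Lemma \ref{lem:square}]
Let $N\ge12$ and $1\le J\le N/3$ be integers, and put $\delta=\max_{N/4\le n\le N}\bar f_n(p)$. We claim that
\begin{equation}\label{eq:square}
\bar f_N(p+2\eps)\le48J(\delta/\eps)^2+(1-\eps^2)^{J/3}.
\end{equation}
This implies the lemma. Indeed, suppose that $\bar f_n(p)\le m^{-b}$ for all $n\in[m,4Rm]$, with $m$ large. Taking $J=\lceil(\log m)^2\rceil$, we get $\bar f_N(p+2\eps)\le(4m)^{-3b/2}$ for all $N\in[4m,4Rm]$.

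To prove \eqref{eq:square}, sample the polygon $\bbZ_N$ under $\bfP_{p+\eps}$. Call an arc \emph{bad} if it has at least $N/4$ vertices and is not fillable. Fix a vertex $z$. The left-hand side of \eqref{eq:move2} is decreasing in the parameter. Averaging that inequality over $[p,p+\eps]$, with $k=\lceil N/4\rceil$ and $\ell=N$, gives
\[
\bfP_{p+\eps}(\text{some bad arc starts at }z)\le\delta+\frac{2\delta}\eps\log4\le\frac{4\delta}\eps.
\]
The same bound holds for arcs ending at $z$. Call $z$ \emph{blocked} if there are a bad arc starting at $z$ and a bad arc ending at $z$ with no diagonal in common. By the BK inequality, this has probability at most $16(\delta/\eps)^2$.

Consider the $J$ disjoint triples
\[
\{i,\ i+\lfloor N/3\rfloor,\ i+2\lfloor N/3\rfloor\},\qquad1\le i\le J.
\]
Outside an event of probability at most $48J(\delta/\eps)^2$, none of their vertices is blocked. Assume that this is so.

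Each triple divides the polygon into three arcs, each with at least $N/4$ vertices. Any two of them meet at a vertex of the triple, so at most one is bad. We can thus name the triple $x,y,z$, in cyclic order, so that $[y,z]$ and $[z,x]$ are fillable.

Let $v$ be the last vertex of $[x,y-1]$ for which $[z,v]$ is fillable. Then $[v+1,z]$ is also fillable. This is clear if $v+1=y$. Otherwise $[z,v+1]$ is bad, by the choice of $v$. As $z$ is not blocked, $[v+1,z]$ is not bad. It contains $[y,z]$, so it has at least $N/4$ vertices and must be fillable.

The polygon is the union of $[z,v]$, $[v+1,z]$ and the triangle $\{v,v+1,z\}$. It therefore becomes fillable if we open the pair of diagonals $\{z,v\}$ and $\{z,v+1\}$. Call $z$ the apex of this pair.

The $J$ triples give $J$ such pairs, with distinct apexes. The pair above can share a diagonal only with a pair whose apex is $v$ or $v+1$. So we can select at least $J/3$ disjoint pairs. Now sprinkle with probability $\eps$. The conditional probability that no selected pair has both diagonals marked is at most $(1-\eps^2)^{J/3}$. This proves \eqref{eq:square}.
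\end{proof}

\subsection{Clipping blocks}

The last step is a block version of the ear clipping in \cite{KZZ}. As in \cite[Section 3]{GK} and \cite[Section 4]{AHKOSV}, we finish by finding a vertex which is joined to both $0$ and $n$. We use the following observation, obtained by gluing triangulations: if $\{v_0<\dots<v_\ell\}$ is fillable and all the edges $\{v_{i-1},v_i\}$ are occupied, then $[v_0,v_\ell]$ is fillable.

\begin{proof}[Proof of Lemma \ref{lem:supercrit}]
By $\cH(p,3)$, we can fix $m\ge3$ such that $\bar f_n(p)\le m^{-3}$ for all $n\in[m,4m]$, and
\begin{equation}\label{eq:m}
(1-p)^m+\frac1{(1-p)m^2}\le\frac1{100m}.
\end{equation}
Let $z_0\in[1,2m]$ and $z_j=z_0+2mj$. We claim that there is $c>0$ such that, for all large $J$ and all such $z_0$,
\begin{equation}\label{eq:density}
\bfP_p\big([0,z_j]\text{ is fillable for at least $3J/4$ values of }j\in[1,J]\big)\ge1-e^{-cJ}.
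\end{equation}

We explore the configuration in stages. After stage $j$, we have a stack $0=s_0<\dots<s_h=t$, with $h\ge1$ and $t\in[z_j,z_j+m)$, in which all the edges $\{s_{i-1},s_i\}$ are occupied. Only edges inside $[0,t]$ have been revealed. After stage $0$, the stack is $(0,1,\dots,z_0)$.

Stage $j+1$ is as follows. Let $U$ consist of the top three elements of the stack, or of both its elements if $h=1$, and let $v=\min U$. For $k\in I=[z_{j+1},z_{j+1}+m)$, put
\[
V_k=U\cup[t+1,k].
\]
Since $m<k-t<3m$, we have $|V_k|\in[m,4m]$. Let $t'$ be the first $k\in I$ for which $\{v,k\}$ is open, or $\max I$ if there is none. Reveal the edges inside $[0,t']$. The stage \emph{succeeds} if $\{v,t'\}$ is open and both $V_{z_{j+1}}$ and $V_{t'}$ are fillable. This is determined by the revealed edges.

If the stage succeeds, then $\{v,t'\}$ is occupied, by the observation above. We remove the elements above $v$ from the stack and add $t'$, so that $h$ becomes $\max(h-1,1)$. If, in addition, the stage began with $h\le2$, then $v=0$ and $[0,z_{j+1}]$ is fillable. If the stage fails, we add $t+1,\dots,t'$ to the stack, which increases $h$ by less than $3m$.

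At the start of the stage, the edges $\{v,k\}$ with $k\in I$ are unrevealed. So are all diagonals of $V_k$, except $\{s_{h-2},s_h\}$ when $h\ge2$. By monotonicity, the worst case is that this diagonal is closed. Hence, given the past, each $V_k$ fails to be fillable with probability at most $m^{-3}/(1-p)$. By a union bound over $k\in I$ and \eqref{eq:m}, the stage fails with conditional probability at most $1/(100m)$.

The number $X$ of failures among the first $J$ stages is thus dominated by a binomial variable with mean $J/(100m)$. So $X\le J/(50m)$ with probability at least $1-e^{-cJ}$. A successful stage which begins with $h\ge3$ lowers $h$ by one, so there are at most $2m+3mX$ such stages. If $X\le J/(50m)$ and $J$ is large, then the number of $j\in[1,J]$ for which $[0,z_j]$ is not fillable is at most
\[
X+2m+3mX\le2m+\frac{2J}{25}\le\frac J4.
\]
This proves \eqref{eq:density}.

Now let $n$ be large. Define $J$ by $2m(J+2)<n\le2m(J+3)$, and let $Z=\{2mj:2\le j\le J+1\}$. We apply \eqref{eq:density} with $z_0=2m$. We apply it again, after the reflection $x\mapsto n-x$, with $z_0=n-2m(J+2)$. In both cases the points $z_1,\dots,z_J$ correspond to $Z$. So, with probability at least $1-2e^{-cJ}$, there are at least $J/2$ points $z\in Z$ for which $[0,z]$ and $[z,n]$ are both fillable.

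Finally, sprinkle with probability $\eps$. If $\{0,z\}$ and $\{z,n\}$ are marked for one of these points, then $[0,n]$ becomes fillable. Therefore
\[
1-\varphi_n(p+\eps)\le2e^{-cJ}+(1-\eps^2)^{J/2}.
\]
As $J$ grows linearly in $n$, we conclude that $p+\eps\ge\pc^+$ for every $\eps>0$.
\end{proof}

\end{document}
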